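\documentclass[reqno]{amsart}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defini}[theo]{Definition}
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\as}{{\mathcal A}}
\newcommand{\FG}{{\mathfrak F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lr}{\mathsf r}
\newcommand{\ly}{\mathsf y}
\newcommand{\lb}{\mathsf b}
\newcommand{\lgr}{\mathsf g}
\newcommand{\blk}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Spectra of Positive Measure for Planar Substitution Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the line, a Schr\"odinger operator generated by a primitive aperiodic substitution has a spectrum of Lebesgue measure zero. We show that three classical planar substitutions behave differently. For the table and Robinson tilings, with any potential that separates the letters, the measure of the spectrum tends to $16$ as the coupling tends to infinity. Nearly all of this set is absolutely continuous spectrum for certain tilings in the hull, and yet it carries no spectral weight for almost every tiling. For the table tiling, it is also missed by periodic approximations whose spectra converge in the Hausdorff metric. For the chair and Robinson tilings, with any letter potential having one mirror symmetry, the spectrum is the closure of its interior at every coupling.
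\end{abstract}

\maketitle

\section{Introduction}

\noindent Beckus, Bellissard and Cornean \cite{BBC19}, continuing \cite{BBdN18}, proved that the spectrum of a strongly pattern equivariant Hamiltonian is a Lipschitz function of the underlying subshift. Their estimate locates the spectrum once good periodic approximations are available. It leaves open what kind of set is being approximated, and what the spectral measures look like.

In dimension one these questions have general answers. For a primitive aperiodic substitution the spectrum is a Cantor set of measure zero \cite{Le02,LTWW02}. The essential support of the absolutely continuous spectrum is constant on a minimal hull \cite{LS99}, and it is empty if the potential is aperiodic and takes finitely many values \cite{Ko89}. In higher dimension, little is known about substitution potentials that are not sums of one-dimensional ones. The present work treats three standard examples of this kind. Each of the one-dimensional statements just quoted turns out to fail.

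\subsection{The models}

Let $\as$ be a finite alphabet. A block substitution $\rho$ assigns a $2\times2$ pattern to each letter. We write the top row first. A pattern is \emph{legal} if it occurs in some $\rho^j(\alpha)$, and the \emph{hull} $\Omega\subseteq\as^{\ZM^2}$ consists of the configurations, or tilings, all of whose finite patterns are legal. We consider the following primitive aperiodic substitutions.

\begin{itemize}
\item The \emph{table} substitution \cite{Ro99}, in the notation of \cite{BBPT26}:
$$\lr\mapsto\blk\ly\lr\lgr\lr,\qquad \ly\mapsto\blk\lr\lb\ly\ly,\qquad
\lb\mapsto\blk\lb\ly\lb\lgr,\qquad \lgr\mapsto\blk\lgr\lgr\lr\lb .$$

\item The \emph{chair} substitution \cite{Ro99}:
$$\lr\mapsto\blk\ly\lr\lr\lgr,\qquad \ly\mapsto\blk\ly\lb\lr\ly,\qquad
\lb\mapsto\blk\ly\lb\lb\lgr,\qquad \lgr\mapsto\blk\lgr\lb\lr\lgr .$$

\item The \emph{Robinson} substitution on $\as=\{+,\uparrow,\downarrow,\rightarrow,\leftarrow\}$:
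$$\alpha\mapsto\blk{\alpha'}{+}{\alpha}{\alpha''},\qquad
\alpha':=\begin{cases}\uparrow&\alpha\in\{+,\uparrow\},\\ \downarrow&\text{otherwise,}\end{cases}\qquad
\alpha'':=\begin{cases}\rightarrow&\alpha\in\{+,\rightarrow\},\\ \leftarrow&\text{otherwise.}\end{cases}$$
It records the crosses and the principal arrows of the arms in the tilings of \cite{Ro71}. The other markings are erased.
\end{itemize}

Given $v:\as\to\RM$, a coupling $\lambda$ and $\xi\in\as^{\ZM^2}$, define on $\ell^2(\ZM^2)$
\begin{equation}\label{eq:H}
H_\xi:=\Delta+\lambda\,v\circ\xi\,,\qquad \Delta\psi(z):=\sum_{|e|=1}\psi(z+e)\,.
\end{equation}
Each hull is minimal and uniquely ergodic \cite{So97}. In particular, $\sigma_\lambda:=\sigma(H_\xi)$ does not depend on $\xi\in\Omega$. Each tiling decomposes uniquely into supertiles $\rho^j(\alpha)$ of order $j$, for every $j$ \cite{So98}. A \emph{fault line} is a horizontal or vertical line that separates supertiles of all orders. Almost every tiling has none.

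Lebesgue measure is denoted by $|\cdot|$. We say that an operator has \emph{absolutely continuous spectrum throughout} $Z\subseteq\RM$ if the absolutely continuous part of its maximal spectral measure has positive density almost everywhere on $Z$.

\subsection{Description of the main results}

The first theorem determines the size of the spectrum at strong coupling and identifies the tilings that account for it.

\begin{theo}\label{th-main}
Let $\Omega$ be the table or the Robinson hull, and let $v$ be injective. Then
$$\lim_{\lambda\to\infty}|\sigma_\lambda|=16\,.$$
Moreover, for every $\varepsilon>0$ and all sufficiently large $\lambda$, there are disjoint compact sets $Z_1,\dots,Z_4\subseteq\sigma_\lambda$, with union $Z$, such that:
\begin{itemize}
\item[(a)] $|Z_i|\geq4-\varepsilon$ for each $i$, and $|\sigma_\lambda\setminus Z|\leq\varepsilon$;
\item[(b)] for each $i$ there is $\xi\in\Omega$ such that $H_\xi$ has absolutely continuous spectrum throughout $Z_i$;
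\item[(c)] the spectral projection $1_Z(H_\xi)$ vanishes for every $\xi\in\Omega$ without fault lines.
\end{itemize}
\end{theo}

By (b) and (c), the essential support of the absolutely continuous spectrum is not constant on the hull. By (a) and (c), the density of states is carried by a set of measure at most $\varepsilon$.

The second theorem concerns periodic approximation. Let $\xi_0$ be the checkerboard in the letters $\lr,\lb$, and put $\xi_n:=\rho^n(\xi_0)$ for the table substitution. It is shown in \cite{BBPT24} that $\sigma(H_{\xi_n})$ converges to $\sigma_\lambda$ in the Hausdorff metric, exponentially fast in $n$. These approximations nevertheless miss nearly all the measure of their limit.

\begin{theo}\label{th-approx}
For the table substitution and injective $v$,
$$\lim_{\lambda\to\infty}\ \sup_{n\geq2}\,|\sigma(H_{\xi_n})|=0\,.$$
\end{theo}

The positivity of the measure is stable. Recall that a potential $U_\xi$ is \emph{strongly pattern equivariant} if $U_\xi(z)$ is a function of the pattern of $\xi$ within a fixed distance from $z$.

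\begin{coro}\label{cor-stable}
In the setting of Theorem~\ref{th-main}, let $U$ be any real strongly pattern equivariant potential. For all sufficiently large $\lambda$, the spectrum of $H_\xi+U_\xi$, $\xi\in\Omega$, has measure bounded below by a positive constant independent of $\lambda$. For some $\xi\in\Omega$ this operator has absolutely continuous spectrum.
\end{coro}

The last theorem needs no assumption on the coupling.

\begin{theo}\label{th-mirror}
Let $\Omega$ be the chair hull and $v(\ly)=v(\lgr)$, or let $\Omega$ be the Robinson hull and $v(\leftarrow)=v(\rightarrow)$. Then $\sigma_\lambda$ is the closure of its interior for every $\lambda\in\RM$.
\end{theo}

\begin{exam}{\em
The intervals in Theorem~\ref{th-mirror} are bands of explicit periodic strips. In the Robinson case the narrowest strip is a single column, and it yields
$$\big\{E\in\RM\,:\,0\leq\big(E-\lambda v(+)\big)\big(E-\lambda v(\rightarrow)\big)\leq4\big\}\subseteq\sigma_\lambda\,.$$
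}\end{exam}

\subsection{Comments and method}

The best understood planar substitution model is the separable square Fibonacci Hamiltonian. At weak coupling its spectrum is an interval \cite{DG11}, and its density of states is absolutely continuous for almost all pairs of small couplings \cite{DGS15}. At strong coupling its spectrum has measure zero, as a consequence of \cite{DEGT08}. These results rest on sums of Cantor sets and convolutions of measures, which are not available for \eqref{eq:H}.

The closest work is that of Band, Beckus, Pogorzelski and Tenenbaum \cite{BBPT26}, who study \eqref{eq:H} for the table and the chair. They prove that a badly chosen approximation of the table tiling creates a line of illegal patterns, and that for suitable potentials this line adds a set of positive measure to the spectrum. Their computations show much thinner bands for the good approximations $\xi_n$. Theorem~\ref{th-approx} accounts for such thin bands at strong coupling, while Theorem~\ref{th-main} shows that they do not reflect the size of the true spectrum. To our knowledge, it was not known before whether $|\sigma_\lambda|>0$ for the operators in Theorem~\ref{th-main}. For periodic graphs, the measure of the spectrum at large coupling is studied in \cite{Sa26}.

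The idea behind Theorem~\ref{th-main} is as follows. At strong coupling, a particle with energy near $\lambda v(\alpha)$ stays mostly on the sites with letter $\alpha$. For four of the letters these sites form straight runs, and some tilings contain an infinite run, which acts as a waveguide. Guided bands are well understood in a periodic background, see \cite{KS17}. Here there is no spectral gap to confine the wave, because minimality forces copies of every finite piece of the guide to occur with positive density. We show that the resonances of all these finite copies cover only a small set of energies. At the remaining energies, solutions decay exponentially away from the guide. This step is a deterministic multiscale analysis in the spirit of Fr\"ohlich and Spencer \cite{FS83}. The guide then feels an environment that is approximated exponentially well by periodic ones, so that few energies are lost at each scale, as for limit-periodic operators \cite{AS81}. Finally, a bound on the velocity of a Bloch wave by its size at one cross-section gives a lower bound on the spectral measure which survives the limit.

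Theorem~\ref{th-mirror} uses solutions that vanish on a periodic family of lines and hence ignore the potential there. This device comes from the theory of trimmed Anderson models \cite{ES17,HKK24}. We apply it on all scales of the substitution and show that the resulting bands are dense.

We do not determine the spectral type of a tiling without fault lines, nor whether $\sigma_\lambda$ has interior in the table case. Both arguments need periodic lines in the hull, so they do not apply to the Penrose tiling.

\subsection{Organization of the paper}

Section~\ref{sec-frame} extracts the combinatorial properties of the tilings. Section~\ref{sec-tools} contains the estimates on strips. The main results are proved in Section~\ref{sec-proofs}.

\section{Framework}\label{sec-frame}

\subsection{Supertiles and local patterns}

Let $\ZM_2$ be the ring of $2$-adic integers, with valuation $\nu$, where $\nu(0)=\infty$. The binary digits of $X\in\ZM_2$ are $X_0,X_1,\dots$ They are eventually constant exactly when $X\in\ZM$. Each $\xi\in\Omega$ has an \emph{offset} $(a_1,a_2)\in\ZM_2^2$ such that $(x,y)$ is the lower left corner of a supertile of order $j$ if and only if $2^j$ divides $x+a_1$ and $y+a_2$. Every offset occurs, and under the invariant measure the offset is Haar distributed. A vertical fault line exists exactly when $a_1\in\ZM$, and a horizontal one exactly when $a_2\in\ZM$.

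A set $A\subseteq\ZM$ is said to have \emph{gaps of order $j$} if any $2^{j+2}$ consecutive integers contain $2^j$ consecutive integers outside $A$.

\begin{lemma}\label{lem-comb}
For the table substitution put $\alpha:=\lr$ and $a:=a_1+1$. For the Robinson substitution put $\alpha:=\,\uparrow$ and $a:=a_1$.
\begin{itemize}
\item[(a)] Two horizontally adjacent sites never both carry $\alpha$.
\item[(b)] If $\nu(x+a)=j<\infty$, then $\{y:\xi(x,y)=\alpha\}$ has gaps of order $j$.
\item[(c)] There is $\xi_*\in\Omega$ with $a=0$ and $\xi_*(0,\cdot)\equiv\alpha$, whose restriction to $|x|<2^m$ has vertical period $2^m$ for every $m$.
\item[(d)] Each table letter, respectively each arrow, is mapped to $\alpha$ by a symmetry of $\Omega$ consisting of a lattice isometry and a permutation of the letters.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Table.} By induction, the right column of $\rho^j(\beta)$ consists of $\lr$'s if $\beta=\lr$, and contains no $\lr$ otherwise. The left column of $\rho^j(\lb)$ consists of $\lb$'s.

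Inside each block $\rho(\beta)$, the right neighbor of an $\lr$ is a $\lb$. By the two facts above, this property is preserved by $\rho$. Hence it holds for all legal patterns, which proves (a).

If $\nu(x+a)=j$, then column $x$ is the right column of supertiles of order $j$ that form the left halves of supertiles of order $j+1$. The left column of each $\rho(\beta)$ contains a letter other than $\lr$. This proves (b).

Consider the infinite strip of width two all of whose rows read $\lr\,\lb$. Its finite pieces are legal, since they occur in $\rho^m(\lr\,\lb)$. Its images under $\rho^m$, placed on $-2^m<x\leq2^m$, extend one another and have vertical period $2^m$. Their union is $\xi_*$.

Finally, $\rho$ commutes with the left--right reflection combined with $\lr\leftrightarrow\lb$. It also commutes with $(x,y)\mapsto(y,x)$ combined with $\lr\leftrightarrow\lgr$ and $\lb\leftrightarrow\ly$. This proves (d).

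\emph{Robinson.} For nonzero $X,Y\in\ZM_2$ define
\begin{equation}\label{eq:Rob}
\mathcal R(X,Y):=\begin{cases}
+&\text{if }\nu(X)=\nu(Y),\\
\uparrow\text{ or }\downarrow&\text{if }j=\nu(X)>\nu(Y),\text{ according as }Y_j=1\text{ or }0,\\
\rightarrow\text{ or }\leftarrow&\text{if }j=\nu(Y)>\nu(X),\text{ according as }X_j=1\text{ or }0.
\end{cases}
\end{equation}
For $X,Y\notin\ZM$, the four letters $\mathcal R(2X+i,2Y+k)$, $i,k\in\{0,1\}$, form the block $\rho(\mathcal R(X,Y))$. Thus, for $a_1,a_2\notin\ZM$, the configuration $\mathcal R(\cdot+a_1,\cdot+a_2)$ lies in $\Omega$ and has offset $(a_1,a_2)$. Such tilings are dense by minimality.

In such a tiling, a column with $\nu(x+a_1)=j$ carries $\uparrow$ exactly where $(y+a_2)\bmod2^{j+1}$ lies strictly between $2^j$ and $2^{j+1}$. For $j=0$ this never happens. This proves (a) and (b), and both pass to limits.

For (c), fix $b\notin\ZM$. Take $a_2=b$ and $a_1\notin\ZM$ with $\nu(a_1)=m$, and let $m\to\infty$ along indices with $b_m=1$. The limit satisfies
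\begin{equation}\label{eq:Robstar}
\xi_*(0,y)=\,\uparrow\,,\qquad \xi_*(x,y)=\mathcal R(x,y+b)\quad(x\neq0)\,.
\end{equation}
If $0<|x|<2^m$, the digits $x_j$ with $j\geq m$ are all equal, so $\mathcal R(x,Y)$ depends only on $Y\bmod2^m$. For (d), note that $Y\mapsto-Y$ exchanges $\uparrow$ and $\downarrow$, while $X\leftrightarrow Y$ exchanges vertical and horizontal arrows.
\end{proof}

\begin{lemma}\label{lem-chair}
Let $\xi$ be a chair tiling with offset $(a_1,a_1)$. If $x-y$ is odd, then $\xi(x,y)\in\{\ly,\lgr\}$. If $1\leq j=\nu(x-y)<\infty$, then $\xi(x,y)$ is $\lr$ or $\lb$ according as $(x+a_1)_{j-1}$ is $0$ or $1$.
\end{lemma}

\begin{proof}
Call $(0,0),(0,1),(1,1),(1,0)$ the home positions of $\lr,\ly,\lb,\lgr$. Position $u$ of $\rho(\beta)$ carries $\beta$ if $u$ is on the same diagonal of the block as the home of $\beta$. Otherwise it carries the letter whose home is $u$. In both cases the letter has its home on the diagonal of $u$, which gives the first claim.

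The supertile of order $i$ containing $(x,y)$ has position $((x+a_1)_i,(y+a_1)_i)$ in its parent. If $\nu(x-y)=j$, this position is on the main diagonal for $i<j$ and off it for $i=j$. So the supertile of order $j-1$ has the letter whose home is its own position, and this letter is inherited down to $(x,y)$.
\end{proof}

\subsection{Hamiltonians}

Only the following properties enter the proofs of Theorems~\ref{th-main} and~\ref{th-approx}.

\begin{defini}\label{def-guided}
Let $\FG$ be a set of quadruples $(V,S,a,n)$, where $V:\ZM^2\to\RM$ is bounded, $S\subseteq\ZM^2$, $a\in\ZM_2$ and $n\in\{2,3,\dots,\infty\}$. The \emph{level} of column $x$ is $\min\{\nu(x+a),n\}$. We call $\FG$ a \emph{guided family} with constants $C_0\geq1$, $M\geq0$, $\Lambda>0$ if the following holds.
\begin{itemize}
\item[\bf(G1)] $|V|\leq M$ on $S$, and $|V|\geq\Lambda$ on $S^c$.
\item[\bf(G2)] No two sites of $S$ are horizontally adjacent. In a column of level $j<\infty$, the set $S$ has gaps of order $j$.
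\item[\bf(G3)] For every $L\geq1$, the potentials in $\FG$ together show at most $C_0L^2$ patterns on $L\times L$ squares, up to translation.
\item[\bf(G4)] $\FG$ has a member $(V_*,S_*,0,\infty)$ with $\{0\}\times\ZM\subseteq S_*$, such that for every $L\geq1$ the restriction of $V_*$ to $|x|\leq L$ has a vertical period of size at most $C_0L$.
\end{itemize}
\end{defini}

We write $H:=\Delta+V$ and $H_*:=\Delta+V_*$. The restriction of $H_*$ to column $0$ is a periodic Schr\"odinger operator $h$ on $\ell^2(\ZM)$. Its spectrum lies in $I:=[-M-2,M+2]$.

\begin{lemma}\label{lem-family}
Let $\alpha$ and $a$ be as in Lemma~\ref{lem-comb}. Let $v$ be injective, let $\gamma$ be the least distance between its values, and let $U$ be strongly pattern equivariant. For $\xi\in\Omega$ put
$$V:=\lambda\big(v\circ\xi-v(\alpha)\big)+U_\xi\,,\qquad S:=\xi^{-1}(\alpha)\,,\qquad n:=\infty\,.$$
In the table case add, for each $2\leq n<\infty$, the members given in the same way by $\xi=\rho^n(\zeta)$, with $a=1$ and this value of $n$. Here $\zeta$ runs through the checkerboards in $\lr,\lb$ and in $\ly,\lgr$. For large $\lambda$ this is a guided family with $M=\|U\|_\infty$, $\Lambda=\lambda\gamma-M$, and $C_0$ independent of $\lambda$.
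\end{lemma}

\begin{proof}
A legal $L\times L$ pattern lies in the image under $\rho^j$ of a $2\times2$ pattern, where $L\leq2^j<2L$. So there are $O(L^2)$ such patterns. Together with Lemma~\ref{lem-comb}, this settles the members with $n=\infty$.

The $2\times2$ patterns of the $\lr,\lb$ checkerboard occur at the centers of $\rho^2(\ly)$ and $\rho^2(\lgr)$. By symmetry, those of the $\ly,\lgr$ checkerboard are legal too. Hence the $L\times L$ patterns of $\rho^n(\zeta)$ are legal if $L\leq2^n$. If $2^n<L$, there are at most $4^{n+1}$ of them, and the sum over these $n$ is $O(L^2)$. This gives (G3) and the first half of (G2). For levels $j<n$, the proof of Lemma~\ref{lem-comb}(b) applies unchanged. It applies to level $n$ as well, because $\zeta$ has no two vertically adjacent $\lr$'s.
\end{proof}

\section{Technical tools}\label{sec-tools}

In Sections~\ref{ssec-decay} and~\ref{ssec-nonres} we fix a guided family and a number $0<\eta<1$, and put $\eta_j:=64^{-j}\eta$. Constants denoted by $C$ depend only on $M$ and $\eta$. The restriction of $H$ to $X\subseteq\ZM^2$ is $H_X$.

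\subsection{Decay across strips}\label{ssec-decay}

A \emph{weight} is a function $w:\ZM\to(0,\infty)$ with $w(y)\leq(1+|y-y'|)^6\,w(y')$ for all $y,y'$. Weights act by multiplication in the vertical variable. Set
$$\|u\|_w:=\|wu\|\,,\qquad \tn A:=\sup_w\|wAw^{-1}\|\,.$$
This norm is submultiplicative and dominates the operator norm. Since $1/w$ is a weight whenever $w$ is, $\tn{A^*}=\tn A$.

A \emph{$j$-strip} of a member of $\FG$ is a set $X=\{(x,y):|x-c|<2^j\}$, where column $c$ has level $j<\infty$. For $j\geq1$ it consists of its middle column $c$ and two $(j-1)$-strips. Let $\Sigma_j$ be the closure of the union of $\sigma(H_X)$ over all $j$-strips of all members. An energy $E$ is \emph{$j$-regular} if
$$|E|\leq M+3\qquad\text{and}\qquad\dist(E,\Sigma_i)\geq\eta_i/2\quad\text{for }0\leq i\leq j\,.$$
For $j=-1$ only the first condition is imposed.

Let $E$ be $j$-regular, let $X$ be a $j$-strip, and put $R_X:=(H_X-E)^{-1}$. Choose one of the two columns adjacent to $X$ and call it the \emph{outer column}. For a function $f$ on it, let $\iota f$ be the same function moved to the neighboring column of $X$. Define
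$$P_Xf:=-R_X\,\iota f\,,$$
extended by zero outside $X$. This solves the eigenvalue equation on $X$, with boundary values $f$ on the outer column and $0$ on the opposite side. Let $\Theta_Xf$ be the restriction of $P_Xf$ to the column of $X$ farthest from the outer column. Finally, let $X_0\subset X_1\subset\dots\subset X_j=X$ be the nested $i$-strips adjacent to the outer column.

\begin{lemma}\label{lem-decay}
There is a constant $C$ such that the following holds for all sufficiently large $\Lambda$, with $\tau:=C/\Lambda\leq1/4$. If $E$ is $j$-regular and $X$ is a $j$-strip, then $\tn{R_X}<\infty$ and
\begin{itemize}
\item[(a)] $\tn{P_X}\leq C$ and $\tn{P_X1_S}\leq\tau$, where $1_S$ acts on the outer column;
\item[(b)] $\tn{P_X-P_{X_i}}\leq\tau^{2^{i-1}}$ for $1\leq i\leq j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y$ be an $i$-strip with $i\leq j$, and put $\delta:=\eta_i/2$. We use the Combes--Thomas argument \cite{CT73}. Conjugation by $e^{\pm\delta y/8}$ changes $H_Y$ by an operator of norm at most $\delta/2$. So the block of $R_Y$ between rows $y$ and $y'$ has norm at most $2\delta^{-1}e^{-\delta|y-y'|/8}$. Summing against $(1+|y-y'|)^6$ gives
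\begin{equation}\label{eq:CT}
\tn{R_Y}\leq Aq^i\,,\qquad q:=64^8\,,
\end{equation}
with $A$ depending only on $\eta$. Moreover, $R_Y1_{S^c}=\big(1-R_Y(\Delta_Y-E)\big)V^{-1}1_{S^c}$. Therefore
\begin{equation}\label{eq:barrier}
\tn{R_Y1_{S^c}}=\tn{1_{S^c}R_Y}\leq C/\Lambda\qquad\text{if }i\leq1\,.
\end{equation}

Let $i<j$. Write $\iota_m$ for the embedding of functions on the middle column of $X_{i+1}$, and $X_i'$ for the second $i$-strip in $X_{i+1}$. On $X_{i+1}$ we have $(H_{X_{i+1}}-E)P_{X_i}=-\iota+\iota_m\Theta_{X_i}$. Hence
\begin{equation}\label{eq:rec}
P_{X_{i+1}}=P_{X_i}-R_{X_{i+1}}\iota_m\Theta_{X_i}\,,\qquad
\Theta_{X_{i+1}}=-\Theta_{X_i'}\,\iota_m^*R_{X_{i+1}}\iota_m\,\Theta_{X_i}\,.
\end{equation}
The second identity is obtained from the first by solving on $X_i'$, with the middle column as outer column.

Let $t_i$ be the supremum of $\tn{\Theta_Y}$ over all $i$-strips $Y$ and both choices of the outer column. For $i=0$, insert $1=1_S+1_{S^c}$ to the right of $R_{X_1}$ in the second identity. The term with $1_{S^c}$ is $O(1/\Lambda)$ by \eqref{eq:barrier}. So is the other term, because $\Theta_{X_0}=-R_{X_0}\iota$ and the horizontal neighbors of sites in $S$ lie in $S^c$. Thus $t_1\leq C/\Lambda$.

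Put $s_i:=Aq^{i+2}t_i$. By \eqref{eq:CT} and \eqref{eq:rec},
$$s_{i+1}\leq s_i^2\,,\qquad\tn{P_{X_{i+1}}-P_{X_i}}\leq s_i\,.$$
For large $\Lambda$ we have $s_1\leq C/\Lambda\leq1/2$, so that $\sum_{l\geq i}s_l\leq(2s_1)^{2^{i-1}}$. This proves (b). For $j\leq1$, assertion (a) follows from \eqref{eq:CT}, \eqref{eq:barrier} and $\iota1_S=1_{S^c}\iota1_S$. For larger $j$ it then follows from (b) with $i=1$, after increasing $C$.
\end{proof}

By density, $R_X$ inverts $H_X-E$ on each weighted space. Consequently, if $(H-E)u=0$ on $X$ and $u$ has finite $w$-norm on $X$ and on the two adjacent columns $x_\pm$, then
\begin{equation}\label{eq:Poisson}
u|_X=P_X^-\,u(x_-,\cdot)+P_X^+\,u(x_+,\cdot)\,.
\end{equation}
The signs indicate the choice of the outer column.

\subsection{Non-resonant energies}\label{ssec-nonres}

Let $F_j$ be the set of all eigenvalues of $H_Q$, for all members of $\FG$ and all rectangles $Q$ of width $2^{j+1}-1$ and height at most $2^{j+3}$. Counting heights, patterns and sites, we obtain from (G3)
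\begin{equation}\label{eq:count}
\sharp F_j\leq2^{j+3}\cdot C_0\,4^{j+3}\cdot2^{2j+4}=C_0\,2^{5j+13}\,.
\end{equation}
The next lemma says that the spectrum which is new at scale $j$ lies very close to this finite set.

\begin{lemma}\label{lem-new}
If $\Lambda$ is sufficiently large, depending only on $M$ and $\eta$, then for all $j\geq0$ every $(j-1)$-regular $E\in\Sigma_j$ satisfies $\dist(E,F_j)\leq\eta_j$.
\end{lemma}

\begin{proof}
Given $\delta>0$, there are a $j$-strip $X$ and a unit vector $u$ with $\|(H_X-E)u\|\leq\delta$. In this proof the constants in $O(\delta)$ may depend on $j$, but not on $X$.

Let $f$ be the restriction of $u$ to the middle column. On the two $(j-1)$-strips $Y$ in $X$, replace $u$ by $P_Yf$; for $j=0$ there are none. This changes $u$ by $O(\delta)$. Afterwards $g:=(H_X-E)u$ is supported on the middle column, and $\|g\|=O(\delta)$.

Let $S_m\subseteq\ZM$ be the trace of $S$ on the middle column, and take the bounded weight
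$$w(y):=\big(1+\min\{\dist(y,S_m),2^j\}\big)^6\,.$$
It equals $1$ on $S_m$. On the middle column, $Vf=g+Ef-\Delta u$. By (G1) and Lemma~\ref{lem-decay}(a),
$$\|1_{S^c}f\|_w\leq\frac C\Lambda\big(\|1_Sf\|+\|1_{S^c}f\|_w\big)+O(\delta)\,.$$
For large $\Lambda$ this gives $\|1_{S^c}f\|_w\leq C/\Lambda+O(\delta)$. Both bounds of Lemma~\ref{lem-decay}(a) then give $\|P_Yf\|_w\leq C/\Lambda+O(\delta)$. Altogether,
\begin{equation}\label{eq:conc}
\|u-\iota_m1_Sf\|_w\leq C/\Lambda+O(\delta)\,.
\end{equation}

By (G2), each interval $[k2^{j+2},(k+1)2^{j+2})$ contains an integer $y_k$ with $\dist(y_k,S_m)\geq2^{j-1}$. Let $u'$ be the part of $u$ on the rows $y_k$. Since $w(y_k)\geq64^{j-1}$, estimate \eqref{eq:conc} yields
$$\|u'\|\leq C\,64^{-j}/\Lambda+O(\delta)\,.$$
Deleting these rows cuts $X$ into rectangles of height less than $2^{j+3}$. The restriction $H'$ of $H$ to their union has its spectrum in $F_j$, and
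$$\|(H'-E)(u-u')\|\leq2\|u'\|+O(\delta)\,.$$
Letting $\delta\to0$ gives $\dist(E,F_j)\leq C\,64^{-j}/\Lambda$. For large $\Lambda$ this is at most $\eta_j$.
\end{proof}

\begin{lemma}\label{lem-K}
For $\Lambda$ as in Lemma~\ref{lem-new}, the compact set
$$K:=\big\{E\in I\,:\,\dist(E,F_j)\geq3\eta_j\text{ for all }j\geq0\big\}$$
satisfies $|I\setminus K|\leq2^{17}C_0\,\eta$. Its elements are $j$-regular for every $j$.
\end{lemma}

\begin{proof}
The measure bound follows from \eqref{eq:count}. Let $E\in K$. We show by induction that $\dist(E,\Sigma_j)\geq\eta_j$. Suppose that this holds for all indices below $j$, and that $|E'-E|<\eta_j$ for some $E'\in\Sigma_j$. Then $E'$ is $(j-1)$-regular. Lemma~\ref{lem-new} gives $\dist(E,F_j)<2\eta_j$, a contradiction.
\end{proof}

\subsection{Periodic strips}\label{ssec-floquet}

We need vertical and diagonal strips. Accordingly, let
\begin{equation}\label{eq:dir}
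\ell(x,y)=x\,,\quad e=(0,1)\,,\qquad\text{or}\qquad\ell(x,y)=x-y\,,\quad e=(1,1)\,.
\end{equation}
Let $X=\{z:\ell_1<\ell(z)<\ell_2\}$, and suppose that $V|_X$ is invariant under translation by $pe$. Restricting $H_X$ to the functions with $\psi(z+pe)=e^{i\kappa}\psi(z)$ gives a Hermitian matrix $H_X(\kappa)$, whose entries are Laurent polynomials in $e^{i\kappa}$. Choose its eigenvalues $E_i(\kappa)$ and eigenfunctions $\psi_{i,\kappa}$ analytically in $\kappa\in[0,2\pi]$, with the $\psi_{i,\kappa}$ orthonormal on a period cell. By Floquet theory, $\sigma(H_X)$ is the union of the ranges of the $E_i$, and
\begin{equation}\label{eq:Floquet}
\langle\delta_z,1_B(H_X)\delta_z\rangle=\frac1{2\pi}\sum_i\int_0^{2\pi}1_B\big(E_i(\kappa)\big)\,|\psi_{i,\kappa}(z)|^2\,d\kappa\,.
\end{equation}

\begin{lemma}\label{lem-flat}
At most $2p$ of the functions $E_i$ are constant, whatever the width of $X$.
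\end{lemma}

\begin{proof}
Let $m$ be the number of constant branches. For each constant value $E$, choose a basis of the kernel of $H_X(\kappa)-E$ over the field of rational functions in $e^{i\kappa}$, and clear denominators. In total this gives $m$ finitely supported eigenfunctions of $H_X$ whose translates by multiples of $pe$ are linearly independent. Let $W$ be the span of $N$ consecutive translates of each, so that $\dim W=mN$.

Call the level sets of $z\mapsto z\cdot e$ layers. The functions in $W$ are supported in a common set of $2pN+O(1)$ layers. Let $u\in W$ vanish above layer $s$, and regard its restriction $u_s$ to that layer as a function of $\ell$. The restriction of $H_X^ku$ to layer $s+k$ is $A^ku_s$. Here $A$ is the identity for a vertical strip, and the adjacency matrix of the path $\{\ell_1+1,\dots,\ell_2-1\}$ for a diagonal strip.

Since $W$ is invariant under $H_X$, we have $A^ku_s=0$ for large $k$. As $A$ is symmetric, $u_s\in\ker A$, and this kernel has dimension at most one. Filtering $W$ by the top layer gives $mN\leq2pN+O(1)$. Now let $N\to\infty$.
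\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

We use two standard facts about $H=\Delta+V$ on $\ZM^2$, see \cite[Section~7]{Ki08}. If $Hu=Eu$ has a nonzero bounded solution, then $E\in\sigma(H)$. For spectrally almost every $E$, there is a nonzero solution with $|u(z)|=O((1+|z|)^2)$.

\begin{proposi}\label{prop-guide}
Given $C_0$, $M$ and $0<\varepsilon<1$, there is $\Lambda_0$ with the following property. For every guided family with $\Lambda\geq\Lambda_0$ there is a compact set $Z\subseteq\sigma(h)$ with $|\sigma(h)\setminus Z|\leq2\varepsilon$ such that:
\begin{itemize}
\item[(a)] $H_*$ has absolutely continuous spectrum throughout $Z$;
\item[(b)] $1_Z(H)=0$ for every member with $n=\infty$ and $a\notin\ZM$;
\item[(c)] $Z\cap\sigma(H)=\emptyset$ for every member with $n<\infty$ and $V$ periodic in both directions.
\end{itemize}
\end{proposi}

\begin{proof}
Take $\eta:=2^{-17}\varepsilon/C_0$, and let $K$ be the set of Lemma~\ref{lem-K}. Then $|I\setminus K|\leq\varepsilon$. We first construct $Z\subseteq K$ and then prove the three assertions.

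\smallskip
\noindent\emph{Construction of $Z$.} For $j\geq1$, let $H_j$ be the restriction of $H_*$ to $|x|<2^{j+1}$. This region consists of column $0$ and two $j$-strips $X^\pm$, for which we take column $0$ as the outer column. Let $H_0:=h$.

For $E\in K$, the Schur complement of $H_j-E$ on column $0$ is
$$A_jf:=(h-E)f+(P_{X^-}f)(-1,\cdot)+(P_{X^+}f)(1,\cdot)\,,\qquad A_0:=h-E\,.$$
It is self-adjoint, and it fails to be invertible exactly when $E\in\sigma(H_j)$. Column $0$ lies in $S_*$, so Lemma~\ref{lem-decay} gives
$$\|A_{j+1}-A_j\|\leq d_j\,,\qquad d_0:=2\tau\,,\qquad d_j:=2\tau^{2^{j-1}}\quad(j\geq1)\,.$$
If $E\in K\cap\sigma(H_j)$, there are unit vectors $f$ with $\|A_jf\|$ arbitrarily small. Extend $f$ to the two $(j+1)$-strips by the operators $P$. The extension $u$ satisfies $\|u\|\geq1$ and $\|(H_{j+1}-E)u\|=\|A_{j+1}f\|$. Hence $\dist(E,\sigma(H_{j+1}))\leq d_j$.

By (G4), $\sigma(H_{j+1})$ is a union of at most $C_02^{2j+5}$ closed intervals. Therefore
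$$\big|\big(K\cap\sigma(H_j)\big)\setminus\sigma(H_{j+1})\big|\leq C_0\,2^{2j+6}\,d_j\,.$$
For large $\Lambda$, the sum of these bounds over $j\geq0$ is at most $\varepsilon$. Thus
$$Z:=K\cap\bigcap_{j\geq0}\sigma(H_j)$$
satisfies $|\sigma(h)\setminus Z|\leq2\varepsilon$.

\smallskip
\noindent(a) Let $w(y):=(1+|y|)^{-1}$, and define the finite measures
$$\mu_j(B):=\sum_{y\in\ZM}w(y)^2\,\big\langle\delta_{(0,y)},1_B(H_j)\,\delta_{(0,y)}\big\rangle\,.$$
Define $\mu_*$ in the same way from $H_*$. Let $\psi=\psi_{i,\kappa}$ be a Bloch eigenfunction of $H_j$ with $E_i(\kappa)\in K$. It is bounded, so \eqref{eq:Poisson} and Lemma~\ref{lem-decay}(a) give
$$\|\psi\|_w\leq(1+2\tau)\|\psi(0,\cdot)\|_w\leq2\|\psi(0,\cdot)\|_w\,.$$
On the period cell $0\leq y<p$, the Floquet matrix depends on $\kappa$ only through the bonds joining rows $p-1$ and $0$. Also, $|\psi|$ is periodic. First order perturbation theory thus yields
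$$|E_i'(\kappa)|\leq2\,\|\psi(\cdot,-1)\|\,\|\psi(\cdot,0)\|\leq2\|\psi\|_w^2\leq8\|\psi(0,\cdot)\|_w^2\,.$$
The constant does not depend on the width or on the period of the strip.

Let $B\subseteq Z$ be a Borel set. It is covered by the ranges of the $E_i$, so \eqref{eq:Floquet} gives
$$\mu_j(B)\geq\frac1{16\pi}\sum_i\int_0^{2\pi}1_B\big(E_i(\kappa)\big)\,|E_i'(\kappa)|\,d\kappa\geq\frac{|B|}{16\pi}\,.$$
The operators $H_j$, extended by zero, converge strongly to $H_*$. Hence $\mu_j\to\mu_*$ weakly. Testing against nonnegative continuous functions shows that $\mu_*\geq(16\pi)^{-1}1_Z\,dE$. This proves (a).

\smallskip
\noindent(b) It suffices to show that, for $E\in K$, every solution with $|u(z)|=O((1+|z|)^2)$ vanishes. Fix a column $x$. Since $x+a\notin\ZM$, its digits with indices $j$ and $j-1$ differ for infinitely many $j\geq3$. For such $j$,
$$2^{j-1}\leq(x+a)\bmod2^{j+1}<3\cdot2^{j-1}\,.$$
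So column $x$ lies in a $j$-strip $X$, at distance at least $2^{j-1}$ from both adjacent columns. In particular, it lies outside $X_{j-2}$ for either choice of the outer column. With $w(y):=(1+|y|)^{-3}$, formula \eqref{eq:Poisson} and Lemma~\ref{lem-decay}(b) give
$$\|u(x,\cdot)\|_w\leq\tau^{2^{j-3}}\big(\|u(x_-,\cdot)\|_w+\|u(x_+,\cdot)\|_w\big)=\tau^{2^{j-3}}\,O(4^j)\,.$$
Letting $j\to\infty$ shows that $u(x,\cdot)=0$.

\smallskip
\noindent(c) Suppose that $E\in K\cap\sigma(H)$. By periodicity there is a nonzero bounded solution $u$. Let $w(y):=(1+|y|)^{-1}$, and let $m<\infty$ be the supremum of $\|u(c,\cdot)\|_w$ over the columns $c$ of level $n$. Each such column is the middle column of an $n$-strip $X$, and it lies outside $X_{n-1}$. The columns adjacent to $X$ again have level $n$. As in (b), we get $m\leq2\tau^{2^{n-2}}m\leq m/2$, so $m=0$. Now \eqref{eq:Poisson} gives $u=0$, a contradiction.
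\end{proof}

\subsection{Proof of Theorems~\ref{th-main} and~\ref{th-approx}}

We begin with an upper bound. Let $\xi$ be an element of $\Omega$ or one of the $\xi_n$, and let $E\in\sigma(H_\xi)$. Then $|E-\lambda v(\beta)|\leq4$ for some letter $\beta$. On the sites with other letters, the restriction of $H_\xi-E$ has an inverse of norm at most $(\lambda\gamma-8)^{-1}$. Taking the Schur complement gives
$$\dist\big(E-\lambda v(\beta),\,\sigma(\Delta_\beta)\big)\leq\frac{16}{\lambda\gamma-8}\,,$$
where $\Delta_\beta$ is the restriction of $\Delta$ to $\xi^{-1}(\beta)$.

Let $\beta_1,\dots,\beta_4$ be the four table letters, or the four arrows. By Lemma~\ref{lem-comb}(a) and (d), each $\Delta_{\beta_i}$ is a direct sum of adjacency operators of paths, so its spectrum lies in $[-2,2]$. By \eqref{eq:Rob}, two crosses are never adjacent, so $\Delta_+=0$. Thus $\sigma_\lambda$ and all $\sigma(H_{\xi_n})$ lie in one set $N_\lambda$ with
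\begin{equation}\label{eq:upper}
|N_\lambda|\leq16+O(1/\lambda)\,.
\end{equation}

Next, apply Proposition~\ref{prop-guide}, with $\varepsilon/10$ in place of $\varepsilon$, to the family of Lemma~\ref{lem-family} with $U=0$. Here $\sigma(h)=[-2,2]$. By Lemma~\ref{lem-comb}(d), the result transfers from $\alpha$ to each $\beta_i$. In the table case, the symmetries map $\xi_n$ to translates of configurations that were included in the family.

For large $\lambda$ we obtain disjoint compact sets $Z_i\subseteq\lambda v(\beta_i)+[-2,2]$ with $|Z_i|\geq4-\varepsilon/5$. By Proposition~\ref{prop-guide}(a), $|Z_i\setminus\sigma_\lambda|=0$, so we may replace $Z_i$ by $Z_i\cap\sigma_\lambda$. Parts (a) and (b) of the proposition give parts (b) and (c) of Theorem~\ref{th-main}.

By \eqref{eq:upper}, $|N_\lambda\setminus Z|\leq\varepsilon$ for large $\lambda$. This gives Theorem~\ref{th-main}(a) and $|\sigma_\lambda|\to16$. Finally, Proposition~\ref{prop-guide}(c) shows that $\sigma(H_{\xi_n})\subseteq N_\lambda\setminus Z$ for all $n\geq2$, which proves Theorem~\ref{th-approx}.
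\hfill$\Box$

\subsection{Proof of Corollary~\ref{cor-stable}}

For the family of Lemma~\ref{lem-family}, neither $C_0$ nor $M$ nor $h$ depends on $\lambda$. As $h$ is a periodic Schr\"odinger operator on the line, $|\sigma(h)|>0$. Apply Proposition~\ref{prop-guide} with $\varepsilon<\min\{1,|\sigma(h)|/4\}$, and recall that the spectrum is constant on $\Omega$.
\hfill$\Box$

\subsection{Proof of Theorem~\ref{th-mirror}}

In the Robinson case, take the tiling \eqref{eq:Robstar} and the first alternative in \eqref{eq:dir}. In the chair case, take a tiling as in Lemma~\ref{lem-chair} and the second alternative. Let $V$ be the potential of this tiling and $H:=\Delta+V$. The reflection in the line $\ell=c$ is, respectively,
$$s_c(x,y)=(2c-x,y)\qquad\text{or}\qquad s_c(x,y)=(y+c,x-c)\,.$$
It commutes with $\Delta$. Let $L=2^m$ with $m\geq1$.

\smallskip
\noindent(i) \emph{On the set $\{\ell\notin L\ZM\}$, the potential is invariant under translation by $Le$ and under all $s_c$ with $c\in L\ZM$.}

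These maps preserve $j:=\nu(\ell)<m$. In the Robinson case, \eqref{eq:Rob} and $v(\leftarrow)=v(\rightarrow)$ show that $V$ depends only on $j$ and on $y\bmod2^{j+1}$. In the chair case, Lemma~\ref{lem-chair} and $v(\ly)=v(\lgr)$ show that $V$ depends only on $j$ and on $x\bmod2^j$. The latter residue is preserved by $s_c$, because $y+c=x-\ell+c$.

\smallskip
\noindent(ii) \emph{The strip $X:=\{0<\ell<L\}$ satisfies $\sigma(H_X)\subseteq\sigma_\lambda$.}

For $E\in\sigma(H_X)$, take a Bloch eigenfunction on $X$. Extend it to a bounded function $u$ on $\ZM^2$ that is odd under every $s_c$, $c\in L\ZM$. By (i), $(H-E)u=0$ off the mirror lines. On these lines $u$ and $\Delta u$ both vanish, since both are odd. So $u$ solves the equation everywhere, regardless of the values of $V$ on the mirrors. Hence $E\in\sigma_\lambda$.

\smallskip
\noindent(iii) \emph{Every open interval $J$ that meets $\sigma_\lambda$ meets a nondegenerate band of $H_X$, provided $L$ is large.}

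Choose $E_0\in\sigma_\lambda$ and $\delta>0$ with $(E_0-\delta,E_0+\delta)\subseteq J$. Choose a finitely supported unit vector $\varphi$ with $\|(H-E_0)\varphi\|<\delta$. By minimality there is $R$ such that every $R\times R$ square contains a copy of the pattern of $V$ on the $1$-neighborhood of the support of $\varphi$.

Take $p=L$. For large $L$, a period cell of $X$ contains at least $c_0L^2$ disjoint $R\times R$ squares, where $c_0>0$ depends only on $R$. The corresponding translates of $\varphi$ have disjoint supports, and so do their images under $H_X(\kappa)-E_0$. Thus $\|(H_X(\kappa)-E_0)\psi\|<\delta\|\psi\|$ for all nonzero $\psi$ in their span. It follows that $H_X(\kappa)$ has at least $c_0L^2$ eigenvalues in $J$. By Lemma~\ref{lem-flat}, at most $2L$ of them belong to constant branches. So for large $L$ some nonconstant branch meets $J$.

\smallskip
By (ii) and (iii), the interior of $\sigma_\lambda$ is dense in $\sigma_\lambda$.
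\hfill$\Box$

\end{document}
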